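\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\P{{\mathfrak P}}
\def\Tr{{\mathrm{Tr}}}
\def\Cay{{\mathrm{Cay}}}
\def\ord{{\mathrm{ord}}}
\def\eps{{\varepsilon}}

\title{Strongly Regular Cayley Graphs and Skew Hadamard Difference Sets\\ without Evaluating Index 2 Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Momihara and Xiang constructed strongly regular Cayley graphs from cyclotomic classes of order $p_1^mp_2^n$, and skew Hadamard difference sets from cyclotomic classes of order $2p_1^m$. We give a short proof of both constructions in their full generality. In place of the explicit values of index $2$ Gauss sums, we use only a lower bound for their $p$-adic valuations, together with Parseval's identity.
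\end{abstract}

\section{Introduction}

Background on strongly regular graphs and on difference sets can be found in \cite{BH} and \cite[Chapter~6]{BJL}, respectively. We recall only how these objects are recognized by characters.

Let $q=p^f$ with $p$ prime, and write $\zeta_n=\exp(2\pi i/n)$. Let $\psi(x)=\zeta_p^{\Tr(x)}$, where $\Tr$ is the absolute trace of $\F_q$, and let $\psi(S)=\sum_{x\in S}\psi(x)$. Consider a nonempty set $D\subseteq\F_q^*$. If $D=-D$, then the numbers $\psi(yD)$, $y\in\F_q^*$, are the restricted eigenvalues of the Cayley graph $\Cay(\F_q,D)$. When they take exactly two values $\theta_1,\theta_2$, the graph is strongly regular with
\begin{equation}\label{eq:param}
\mu=|D|+\theta_1\theta_2,\qquad \lambda=\mu+\theta_1+\theta_2 .
\end{equation}
If its parameters are $(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4)$, one calls $D$ a {\it Paley type partial difference set}. Similarly, $D$ is a difference set in $(\F_q,+)$ when $|\psi(yD)|$ is constant on $\F_q^*$. Such a difference set is {\it skew Hadamard} if $-D=\F_q^*\setminus D$.

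Fix a primitive element $\gamma$ of $\F_q$ and a divisor $N>1$ of $q-1$. The {\it cyclotomic classes of order $N$} are the sets $C_i=\gamma^i\langle\gamma^N\rangle$, $i\in\Z_N$. Feng and Xiang \cite{FX1,FX2} found that suitable unions of these classes give strongly regular graphs and skew Hadamard difference sets when $\langle p\rangle$ has index $2$ in $\Z_N^*$. Feng, Momihara and Xiang \cite{FMX} extended their work as follows.

\begin{theorem}[{\cite[Theorem 3.2 and Corollary 3.3]{FMX}}]\label{thm:A}
Let $N=p_1^mp_2^n$, where $m,n\ge1$ and $p_1\equiv1$, $p_2\equiv3\pmod 4$ are primes. Suppose that the prime $p$ is a primitive root modulo both $p_1^m$ and $p_2^n$, and that $f:=\ord_N(p)=\phi(N)/2$. In $\F_q$, $q=p^f$, put
\[
D=\bigcup_{i=0}^{p_1^{m-1}-1}\ \bigcup_{j=0}^{p_2^{n-1}-1}C_{p_2^ni+p_1^mj}.
\]
Then $\psi(\gamma^aD)$ takes at most five values. If the class number $h$ of $\Q(\sqrt{-p_1p_2})$ is even and
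\begin{equation}\label{eq:twin}
p_1=2p^{h/2}+b,\qquad p_2=2p^{h/2}-b\qquad\text{for some } b\in\{1,-1\},
\end{equation}
then $\Cay(\F_q,D)$ is strongly regular.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6 and Corollary 3.7]{FMX}}]\label{thm:B}
Let $N=2p_1^m$, where $m\ge1$ and $p_1>3$ is a prime with $p_1\equiv3\pmod 8$. Suppose that the prime $p$ satisfies $f:=\ord_N(p)=\phi(N)/2$ and $1+p_1=4p^h$, where $h$ is the class number of $\Q(\sqrt{-p_1})$. Let $q=p^f$, and choose $\gamma$ so that
\begin{equation}\label{eq:gamma}
1+\sum_{x=1}^{p_1-1}\Big(\frac{x}{p_1}\Big)\gamma^{x(q-1)/p_1}=0\quad\text{in }\F_q.
\end{equation}
Put $J=\langle p\rangle\cup2\langle p\rangle\cup\{0\}\subseteq\Z_{2p_1}$ and
\[
D=\bigcup_{i=0}^{p_1^{m-1}-1}\ \bigcup_{j\in J}C_{2i+p_1^{m-1}j}.
\]
Then $\psi(\gamma^aD)$ takes exactly two values. The set $D$ is a skew Hadamard difference set if $p\equiv3\pmod4$, and a Paley type partial difference set if $p\equiv1\pmod4$.
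\end{theorem}

Condition (\ref{eq:gamma}) is the normalization ``$1+\sqrt{-p_1}\in\P$'' of \cite{FMX}, written inside $\F_q$. The sum over $x$ has square $-p_1=1$ in $\F_q$ and changes sign when $\gamma$ is inverted. So for every primitive element $\gamma$, exactly one of $\gamma$ and $\gamma^{-1}$ satisfies (\ref{eq:gamma}).

The proofs in \cite{FMX} start from the evaluation of index $2$ Gauss sums by Yang and Xia \cite{YX}, and compute $\psi(\gamma^aD)$ case by case. Momihara \cite{M1} later showed how to lift examples with $m=n=1$ to infinite families, also for higher index. His argument determines certain quotients of Gauss sums exactly, using Stickelberger's factorization and the Davenport--Hasse lifting and product formulas, and it needs the initial examples as input. In \cite{M2} he obtained initial skew Hadamard difference sets from cyclotomic strongly regular graphs, again by the product formula. Chen and Feng \cite{CF} extended Theorem~\ref{thm:B} slightly in a study based on Singer difference sets.

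The aim of this note is to prove Theorems~\ref{thm:A} and~\ref{thm:B} directly, for all $m$ and $n$ at once. We show that the character values, suitably normalized, are divisible by a large power of $p$. This bounds each of them from below, and Parseval's identity shows that the bound is attained on average, hence always. No index $2$ Gauss sum is evaluated, no sign or root of unity has to be determined, and neither Davenport--Hasse formula is used. The one substantial result we quote is Dirichlet's class number formula, which is how $h$ enters.

The principle that divisibility can force the character values is not ours. Chen, Xiang and Sehgal \cite{CXS} established it for skew Hadamard difference sets, and Ding, Wang and Xiang \cite{DWX} combined their criterion with Stickelberger's theorem. A group ring version for Paley type sets appears in \cite{CF}. Schmidt and White \cite{SW} used Stickelberger's theorem and Parseval's identity to decide when a single cyclotomic class gives a strongly regular graph. Our contribution is to show that this principle applies directly to the unions above and replaces the computations of \cite{FMX}.

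\section{Divisibility of Gauss sums}

Let $\P$ be the kernel of the ring homomorphism $\Z[\zeta_{q-1}]\to\F_q$ sending $\zeta_{q-1}$ to $\gamma$. Extend the $\P$-adic valuation to a valuation $\nu$ of $\Q(\zeta_{q-1},\zeta_p)$, normalized by $\nu(p)=1$. Define multiplicative characters of $\F_q$ by $\omega(\gamma)=\zeta_{q-1}$ and $\chi=\omega^{(q-1)/N}$. For $k\in\Z_N$ put
\[
G_k=\sum_{x\in\F_q^*}\chi^{-k}(x)\psi(x),\qquad \sigma(k)=\sum_{j=0}^{f-1}\Big\{\frac{kp^j}{N}\Big\},
\]
where $\{\cdot\}$ is the fractional part. Clearly $G_0=-1$, and the substitution $x\mapsto x^p$ gives $G_{pk}=G_k$.

The first lemma is the easy half of Stickelberger's theorem (see \cite[Section~11.2]{BEW}). It is classical, and we include a proof for completeness.

\begin{lemma}\label{lem:stick}
For every $k\in\Z_N$ we have $\nu(G_k)\ge\sigma(k)$.
\end{lemma}

\begin{proof}
We work in the completion at $\nu$. For $x\in\F_q^*$, the trace $T(x)=\sum_{j=0}^{f-1}\omega(x)^{p^j}$ of $\omega(x)$ to $\Q_p$ is a $p$-adic integer which reduces to $\Tr(x)$. Put $\pi=\zeta_p-1$, so that $\nu(\pi)=1/(p-1)$. Expanding $\psi(x)=(1+\pi)^{T(x)}$ gives
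\[
G_k=\sum_{\ell\ge0}c_\ell\,\pi^\ell,\qquad c_\ell=\sum_{x\in\F_q^*}\chi^{-k}(x)\binom{T(x)}{\ell},\qquad \nu(c_\ell)\ge0.
\]
Now $\binom{T(x)}{\ell}$ is a fixed linear combination of monomials $\omega(x)^w$, where $w$ is a sum of at most $\ell$ powers of $p$. If $c_\ell\ne0$, then by orthogonality one such $w$ is congruent to $k(q-1)/N$ modulo $q-1$. Since the fractional part is subadditive,
\[
\sigma(k)=\sum_{j=0}^{f-1}\Big\{\frac{wp^j}{q-1}\Big\}\le\ell\sum_{j=0}^{f-1}\frac{p^j}{q-1}=\frac{\ell}{p-1}=\nu(\pi^\ell).
\]
So every nonzero term of the series has valuation at least $\sigma(k)$.
\end{proof}

Let $d>3$ be squarefree with $d\equiv3\pmod4$, let $\eps=(\frac{\cdot}{d})$ be the Jacobi symbol, and let $h$ be the class number of $\Q(\sqrt{-d})$. Dirichlet's formula \cite[Chapter~6]{Dav} states that
\begin{equation}\label{eq:dir}
\sum_{x=0}^{d-1}\eps(x)\frac{x}{d}=-h.
\end{equation}

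\begin{lemma}\label{lem:sigma}
\begin{itemize}
\item[(i)] If $0\neq k\in\Z_N$ and $-k\in k\langle p\rangle$, then $\sigma(k)=f/2$.
\item[(ii)] Suppose that $d$ is the product of the odd primes dividing $N$, that $f=\phi(N)/2$, and that $\langle p\rangle=\{x\in\Z_N^*\mid\eps(x)=1\}$. Then for $k\in\Z_N^*$,
\[
\sigma(k)=\frac{f-\kappa\,\eps(k)h}{2},\qquad\text{where }\ \kappa=\begin{cases}1&\text{if $N$ is odd,}\\ 1-\eps(2)&\text{if $N$ is even.}\end{cases}
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\sigma(pk)=\sigma(k)$ and $\sigma(k)+\sigma(-k)=f$. For (ii), let $x$ run over the integers in $[0,N)$ prime to $N$. Then
\[
\sigma(k)=\sum_x\frac{1+\eps(kx)}{2}\cdot\frac xN=\frac f2+\frac{\eps(k)}2\sum_x\eps(x)\frac xN .
\]
Since $\eps$ sums to zero over a period, (\ref{eq:dir}) gives $\sum_{y=0}^{M-1}\eps(y)y/M=-h$ for every positive multiple $M$ of $d$. For odd $N$, take $M=N$. For even $N$, we must also remove the even $y$, which contribute $-\eps(2)h$ by the case $M=N/2$.
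\end{proof}

\section{Proofs of the two constructions}

Let $I\subseteq\Z_N$ have size $N/r$, where $r$ is an integer, and let $D=\bigcup_{i\in I}C_i$. Put
\[
I_k=\sum_{i\in I}\zeta_N^{ki},\qquad X_a=r\,\psi(\gamma^aD)+1 .
\]
The indicator function of $\gamma^aD$ on $\F_q^*$ is $\frac1N\sum_k\zeta_N^{ka}I_k\chi^{-k}$, so
\begin{equation}\label{eq:fourier}
N\psi(\gamma^aD)=\sum_{k\in\Z_N}\zeta_N^{ka}I_kG_k .
\end{equation}
Note also that for $t\in\F_p^*$, the automorphism $\zeta_p\mapsto\zeta_p^t$ of $\Q(\zeta_p)$ sends $\psi(\gamma^aD)$ to $\psi(t\gamma^aD)$. All means below are taken over $0\le a\le q-2$.

\begin{lemma}\label{lem:main}
\begin{itemize}
\item[(i)] $\nu(X_a)\ge\min\{\nu(I_k)+\sigma(k)\mid k\ne0,\ I_k\ne0\}$ for every $a$.
\item[(ii)] The mean of $X_a$ is $0$, and the mean of $|X_a|^2$ is $(r-1)q$.
\end{itemize}
\end{lemma}

\begin{proof}
Moving the term $k=0$ of (\ref{eq:fourier}) to the left gives $|I|X_a=\sum_{k\ne0}\zeta_N^{ka}I_kG_k$. As $|I|$ divides $q-1$, it is prime to $p$, and (i) follows from Lemma~\ref{lem:stick}. By orthogonality and Parseval's identity,
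\[
\sum_{a}\psi(\gamma^aD)=-|D|,\qquad\sum_a|\psi(\gamma^aD)|^2=|D|(q-|D|).
\]
Substituting $|D|=(q-1)/r$ gives (ii).
\end{proof}

\subsection{The case $N=p_1^mp_2^n$}\label{sec:srg}

We adopt the notation of Theorem~\ref{thm:A}, and put $d=p_1p_2$ and $e=N/d$. The index set $I$ of $D$ is a complete system of residues modulo $e$, so $r=d$. Since $p$ is a nonresidue modulo both $p_1$ and $p_2$, the index $2$ subgroup $\langle p\rangle$ of $\Z_N^*$ is the kernel of $\eps$. Also $\gcd(N,p-1)=1$, so $\F_p^*\subseteq C_0$. It follows that $D=-D$ and that every $\psi(\gamma^aD)$ is a rational integer.

We have
\[
I_k=\Bigg(\sum_{i=0}^{p_1^{m-1}-1}\zeta_{p_1^m}^{ki}\Bigg)\Bigg(\sum_{j=0}^{p_2^{n-1}-1}\zeta_{p_2^n}^{kj}\Bigg).
\]
The first factor vanishes if $p_1\mid k$ and $p_1^m\nmid k$, and the second behaves in the same way. Hence $I_k=0$ unless $k$ lies in one of the following five orbits of $\langle p\rangle$ on $\Z_N$:
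\begin{equation}\label{eq:orbits}
\{0\},\qquad p_2^n\Z_N^*,\qquad p_1^m\Z_N^*,\qquad\langle p\rangle,\qquad-\langle p\rangle .
\end{equation}

\begin{theorem}\label{thm:srg}
\begin{itemize}
\item[(i)] If $h$ is even and {\rm(\ref{eq:twin})} holds, then $X_a$ takes exactly the two values $b\,p^{(f-h)/2}(1\pm d)/2$.
\item[(ii)] Without these two assumptions, $X_a$ still takes at most five values.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:sigma}, $\sigma$ equals $f/2$ on the second and third orbits in (\ref{eq:orbits}), and $(f\mp h)/2$ on the last two. In particular $f\ge h$, and as $f$ and $h$ are even, $u:=p^{(f-h)/2}$ is an integer. By Lemma~\ref{lem:main}~(i), $X_a=uY_a$ with $Y_a\in\Z$.

The exponent $f/2=e(p_1-1)(p_2-1)/4$ is an odd multiple of $(p_1-1)/2$ and a multiple of $p_2-1$. Thus $up^{h/2}=p^{f/2}$ is $-1$ modulo $p_1$ and $1$ modulo $p_2$. By (\ref{eq:twin}), the same is true of $2bp^{h/2}$. Hence $u\equiv2b\pmod d$, and $2bY_a\equiv X_a\equiv1\pmod d$. Therefore
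\[
Z_a:=\frac{2bY_a-1}{d}
\]
is an odd integer. By Lemma~\ref{lem:main}~(ii), $Y_a$ has mean $0$ and $Y_a^2$ has mean $(d-1)p^h$. Since $4p^h=d+1$, the mean of $Z_a^2$ is
\[
\frac{4(d-1)p^h+1}{d^2}=1 .
\]
So $Z_a=\pm1$ for every $a$, that is, $X_a=bu(1\pm d)/2$. Both signs occur because $X_a$ has mean $0$.

(ii) Reduction modulo $d$ takes the orbits (\ref{eq:orbits}) bijectively to the five orbits of $\langle p\rangle$ on $\Z_d$. Since $G_{pk}=G_k$, there is a function $F$ on $\Z_d$, constant on orbits, such that $G_k=F(k\bmod d)$ whenever $I_k\neq0$. Then (\ref{eq:fourier}) reads
\[
N\psi(\gamma^aD)=\sum_{i\in I}\sum_{k\in\Z_N}F(k\bmod d)\,\zeta_N^{k(a+i)} .
\]
Replacing $k$ by $k+d$ shows that the inner sum vanishes unless $e\mid a+i$. This happens for exactly one $i\in I$, say with $a+i=es$. The right side is then $e\sum_{k\in\Z_d}F(k)\zeta_d^{ks}$, which depends only on the orbit of $s$ in $\Z_d$.
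\end{proof}

Part (i) and (\ref{eq:param}) give the following corollary, which completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}
If $h$ is even and {\rm(\ref{eq:twin})} holds, then $\Cay(\F_q,D)$ is strongly regular, with valency $(q-1)/(p_1p_2)$ and restricted eigenvalues
\[
\frac{2b\,p^{(f+h)/2}-1}{p_1p_2}\qquad\text{and}\qquad\frac{-2b\,p^{(f+h)/2}+b\,p^{(f-h)/2}-1}{p_1p_2}.
\]
\end{corollary}

\begin{example}
Take $p=2$ and $N=5\cdot3^2$, so that $f=12$, $h=2$, $b=1$ and $D=C_0\cup C_5\cup C_{10}$. The integers $X_a$ are $1$ modulo $15$ and $0$ modulo $32$, so each lies in $\{\dots,-704,-224,256,736,\dots\}$. Their first two moments leave only $-224$ and $256$. This gives the eigenvalues $-15$ and $17$ of De Lange's graph \cite{DL}, which has parameters $(4096,273,20,18)$.
\end{example}

\subsection{The case $N=2p_1^m$}\label{sec:shds}

We now adopt the notation of Theorem~\ref{thm:B}, and put $d=p_1$. Both $p$ and $f$ are odd. The group $\Z_N^*$ is cyclic, so $\langle p\rangle$ is the kernel of $\eps$. Since $\eps(2)=-1$, the set $J$ is a complete system of residues modulo $p_1$. Hence the index set $I$ of $D$ is a complete system of residues modulo $p_1^m$. Thus $r=2$, and
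\begin{equation}\label{eq:swap}
\gamma^{p_1^m}D=\F_q^*\setminus D,\qquad X_{a+p_1^m}=-X_a .
\end{equation}
As $p_1>3$, we have $p\not\equiv1\pmod{p_1}$, and so $\F_p^*\subseteq\langle\gamma^{p_1^m}\rangle$. By (\ref{eq:swap}), every conjugate of $X_a$ is $\pm X_a$. Therefore $X_a^2$ is a rational integer, and it is nonzero because $-1/2$ is not an algebraic integer. Moreover, $-1=\gamma^{(q-1)/2}$ is an even or an odd power of $\gamma^{p_1^m}$ according as $p\equiv1$ or $3\pmod4$. In the first case $-D=D$ and $X_a$ is real. In the second case $-D=\F_q^*\setminus D$ and $X_a$ is purely imaginary.

\begin{theorem}\label{thm:shds}
The numbers $X_a$ take exactly the two values $\pm\sqrt{(-1)^{(p-1)/2}q}$.
\end{theorem}

\begin{proof}
We claim that $\nu(I_k)+\sigma(k)\ge f/2$ whenever $k\ne0$ and $I_k\ne0$. Such a $k$ is odd, because $I$ is a complete system of residues modulo $p_1^m$. In the factorization
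\[
I_k=\Bigg(\sum_{i=0}^{p_1^{m-1}-1}\zeta_{p_1^m}^{ki}\Bigg)\Bigg(\sum_{j\in J}\zeta_{2p_1}^{kj}\Bigg),
\]
the first factor vanishes if $p_1\mid k$ and $p_1^m\nmid k$. So $k=p_1^m$ or $k\in\Z_N^*$. By Lemma~\ref{lem:sigma} with $\kappa=2$, we have $\sigma(p_1^m)=f/2$, and $\sigma(k)=f/2-\eps(k)h$ for $k\in\Z_N^*$. The claim is therefore clear unless $k\in\langle p\rangle$, in which case we need $\nu(I_k)\ge h$.

Let $k\in\langle p\rangle$, so that $kJ=J$. For odd $j$ we have $\zeta_{2p_1}^j=-\zeta_{p_1}^{(j+p_1)/2}$, and $\eps((j+p_1)/2)=-\eps(j)$. Hence the second factor of $I_k$ is
\[
\sum_{j\in J}\zeta_{2p_1}^{j}=1+\sum_{\eps(x)=1}\zeta_{p_1}^x-\sum_{\eps(x)=-1}\zeta_{p_1}^x=1+g,
\]
where $x$ runs over $\Z_{p_1}^*$ and $g$ is the quadratic Gauss sum of $\F_{p_1}$. Since $g^2=-p_1$, we have $(1+g)(1-g)=4p^h$. Condition (\ref{eq:gamma}) says that $1+g\in\P$, and then $1-g\notin\P$ because $p$ is odd. So $\nu(1+g)=h$, which proves the claim.

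By Lemma~\ref{lem:main}~(i), the nonzero integer $X_a^2$ is divisible by $q$. Thus $|X_a|^2\ge q$ for all $a$. The mean of $|X_a|^2$ is $q$ by Lemma~\ref{lem:main}~(ii), so $|X_a|^2=q$ for all $a$. We have already seen when $X_a$ is real and when it is purely imaginary, and both signs occur by (\ref{eq:swap}).
\end{proof}

The next corollary completes the proof of Theorem~\ref{thm:B}.

\begin{corollary}
If $p\equiv3\pmod4$, then $D$ is a skew Hadamard difference set. If $p\equiv1\pmod4$, then $D$ is a Paley type partial difference set.
\end{corollary}

\begin{proof}
In the first case, $-D=\F_q^*\setminus D$ and $|\psi(\gamma^aD)|^2=(q+1)/4$ for all $a$. In the second case, $D=-D$ and the restricted eigenvalues are $(-1\pm\sqrt q)/2$, so (\ref{eq:param}) gives $\mu=(q-1)/4$ and $\lambda=(q-5)/4$.
\end{proof}

\begin{example}
Take $p=3$ and $N=22$, so that $f=5$, $h=1$ and $\langle3\rangle=\{1,3,5,9,15\}$. Then $\sigma(1)=33/22$ falls short of $f/2$ by $1$. The missing factor is supplied by $I_1=1+\sqrt{-11}$, which has norm $12$. This yields the skew Hadamard difference set in $\F_{3^5}$ found in \cite{FX2}.
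\end{example}

\section{Concluding remarks}

Both constructions work for the same reason. The geometric sums in $I_k$ remove the characters of intermediate order, and each remaining term $I_kG_k$ with $k\neq0$ is divisible by the power of $p$ that Parseval's identity requires. In Theorem~\ref{thm:B}, the set $J$ and the normalization (\ref{eq:gamma}) make up exactly the shortfall $h$ on the one orbit where the Gauss sums are not divisible enough.

The proofs also show that the arithmetic progressions in the definitions of $D$ play no special role. In Subsection~\ref{sec:srg}, the indices $i$ and $j$ may run over any complete systems of residues modulo $p_1^{m-1}$ and $p_2^{n-1}$, respectively. In Subsection~\ref{sec:shds}, the index $i$ may run over any complete system of residues modulo $p_1^{m-1}$. The same factors of $I_k$ vanish, and the arguments are unchanged.

\end{document}
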